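\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Double solids failing the Hasse principle for lines]{A positive proportion of quartic and sextic double solids fail the Hasse principle for lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ run through the integral forms of degree $4$, or of degree $6$, in four variables, ordered by height. We show that a positive proportion of the Fano threefolds $w^2=F(x_0,x_1,x_2,x_3)$ contain a line over $\R$ and over every $\Q_p$, but contain no line over $\Q$. In suitable congruence families, at least $\frac12-\epsilon$ of the threefolds with lines everywhere locally have no rational line. The proof is unconditional, and rests on a reciprocity law relating the lines on four quadratic twists.
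\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $n\in\{2,3\}$. This article concerns rational lines on the \emph{double solids}
\begin{equation}
X_F:\quad w^2=F(x_0,x_1,x_2,x_3),
\end{equation}
where $F$ is a form of degree $2n$ with integer coefficients. Apart from quadrics, the smooth quartic and sextic double solids are the only smooth double covers of $\P^3$ that are Fano. A \emph{line} on $X_F$ is a curve mapping isomorphically onto a line of $\P^3$. Thus $X_F$ contains a line over a field $K$ exactly when the restriction of $F$ to some two-dimensional subspace of $K^4$ is the square of a binary form over $K$. We then call $F$ \emph{soluble over $K$}. We call $F$ \emph{locally soluble} if it is soluble over $\R$ and over every $\Q_p$.

Rational lines can be absent for local reasons; a negative definite form, for instance, is not soluble over $\R$. On a quadric there is no other reason, by the Hasse--Minkowski theorem. We show that quartic and sextic double solids very often lack a rational line without any local obstruction. The \emph{height} $H(F)$ is the largest absolute value of a coefficient of $F$.

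\begin{thm}\label{main}
Let $n\in\{2,3\}$, and order the integral quaternary forms $F$ of degree $2n$ by height. For a positive proportion of them, all of the following hold:
\begin{enumerate}[{\rm (i)}]
\item $X_F$ contains a line over $\R$ and over $\Q_p$ for every $p$;
\item $X_F$ contains no line over $\Q$; and
\item $F$ is primitive, $X_F$ is smooth, and the variety of lines on $X_F$ is smooth and geometrically irreducible.
\end{enumerate}
\end{thm}

The variety of lines is a projective surface when $n=2$ and a projective curve when $n=3$. So the theorem also says that a positive proportion of these surfaces and curves violate the Hasse principle in its usual sense.

To make the statement quantitative, let $N=\binom{2n+3}{3}$ be the number of coefficients of $F$. For a set $\cF$ of integral forms, let $\cN_{\rm loc}(\cF;Y)$ count the locally soluble $F\in\cF$ with $H(F)\le Y$, and let $\cN_{\rm fail}(\cF;Y)$ count those that satisfy (i)--(iii). Theorem~\ref{main} asserts that
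\begin{equation}
\liminf_{Y\to\infty}\frac{\cN_{\rm fail}(\cF;Y)}{Y^N}>0
\end{equation}
when $\cF$ is the set of all forms. We prove more: inside any congruence class containing a primitive locally soluble form, there is a family in which the failure rate is nearly one half or higher.

\begin{thm}\label{half}
Let $n\in\{2,3\}$ and $\epsilon>0$. Let $F^*$ be a primitive locally soluble form of degree $2n$, and let $M_0$ be a positive integer. Then there is a finite union $\cF$ of congruence classes, contained in the class of $F^*$ modulo $M_0$, such that $\cN_{\rm loc}(\cF;Y)\gg Y^N$ for large $Y$ and
\[
\liminf_{Y\to\infty}\frac{\cN_{\rm fail}(\cF;Y)}{\cN_{\rm loc}(\cF;Y)}\ge\frac12-\epsilon .
\]
\end{thm}

Theorem~\ref{main} follows on taking $F^*=x_0^{2n}$ and $\epsilon=\frac14$. It is natural to expect that $100\%$ of these double solids have no rational line. We do not prove this.

The Hasse principle for lines was studied by Jahnel and Loughran, who found counterexamples among del Pezzo surfaces \cite{JL1} and diagonal surfaces \cite{JL2}. Those surfaces contain only finitely many lines, and the question is one of Galois theory. Among threefolds, Frei and Ji \cite{FJ} gave an intersection of two quadrics in $\P^5$ with lines everywhere locally but not over $\Q$. There the variety of lines is a torsor under the Jacobian of a curve of genus $2$, so that descent is available. In the opposite direction, Browning, Chan and Rome \cite{BCR} proved the Hasse principle for lines on smooth intersections of two quadrics in at least $11$ variables.

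The closest results on positive proportions concern double covers of $\P^1$. Bhargava \cite{Bh} and Bhargava, Gross and Wang \cite{BGW} proved that, in each genus $g\ge1$, a positive proportion of the curves $w^2=F(x_0,x_1)$ fail the Hasse principle. Their proofs parametrize $2$-coverings by orbits and count the orbits. We know of no such count for double solids. For a general quartic double solid, the lines form a surface of general type whose Albanese variety is the intermediate Jacobian, of dimension $10$ (Welters \cite{We}), and this is not a product of Jacobians of curves (Voisin \cite{Vo}). Corvaja and Zucconi \cite{CZ} proved that there are only finitely many rational lines when the branch quartic has geometric Picard number one. To our knowledge, no smooth quartic or sextic double solid was previously known to fail the Hasse principle for lines.

The proof compares $X_F$ with its quadratic twists $X_{dF}$. Suppose that lines on $X_{dF}$ and $X_{d'F}$ project to skew lines of $\P^3$, and let $R$ be the determinant formed from integral bases of these two lines. If $F$ has mild reduction at $p$ and $dd'$ is a non-residue modulo $p$, then $p$ divides $R$ to an even power. For four twists $d,da,db,dab$, Hilbert reciprocity turns this into a relation among local signs at the remaining primes, of the kind introduced by Manin \cite{Ma}. We construct $p$-adic conditions on $F$ under which every twist has lines, while the local sign does not depend on the lines chosen. When the product of the signs is $-1$, one of the four twists has no rational line.

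To count, we use the technique of Akhtari and Bhargava \cite{AB}: to each form one attaches a bounded number of locally soluble forms of comparable height, not all of which can be soluble. As in \cite{AB}, these forms are made primitive by the substitution of Bombieri and Schmidt \cite{BS}. One difficulty remains. To exclude all large primes at which the reduction of $F$ is not mild, one would need a squarefree sieve for polynomials of high degree. We do not exclude these primes. Their number is at most an absolute constant, and we take so many twists that plenty remain after we require $a$ and $b$ to be squares at each of them. The argument does not tell us which of the attached forms are the insoluble ones.

Section~\ref{prelim} collects notation and some general lemmas. In Section~\ref{large} we find lines over $\Q_p$ for large $p$, and in Section~\ref{recip} we establish the reciprocity law and compute its local factors. Section~\ref{proof} proves Theorem~\ref{half} in five steps: the choice of the forms $F$, the definition of the associated forms $G_d$, their global insolubility, their local solubility, and the count.

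\section{Preliminaries}\label{prelim}

Let $V$ be the affine space over $\Z$ of quaternary forms of degree $2n$. We identify a line in $\P^3_K$ with a two-dimensional subspace of $K^4$. For $F\in V(K)$ and $d\in K^\times$, a line $\ell$ over $K$ is a \emph{$d$-line of $F$} if
\[
F|_\ell=d\,q^2
\]
for a binary form $q$ of degree $n$ over $K$. This depends only on $d$ modulo squares, and $F$ is soluble over $K$ exactly when it has a $1$-line.

Let $I$ be the scheme over $\Z[1/2]$ of triples $(F,\ell,q)$ with $F|_\ell=q^2$, and let $\pi:I\to V_{\Z[1/2]}$ be the projection. The fibre $I_F$ is what we call the variety of lines on $X_F$. The pairs $(\ell,q)$ form a vector bundle of rank $n+1$ over the Grassmannian, and $I$ is an affine bundle over it. Hence $I$ is smooth over $\Z[1/2]$, with geometrically irreducible fibres of dimension $N+4-n$. The map $q\mapsto q^2$ is finite, because it is homogeneous and vanishes only at $q=0$. It follows that $\pi$ is proper. Let $I^\circ\subset I$ be the open set on which $\pi$ is smooth.

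\begin{lemma}\label{criterion}
Let $(F,\ell,q)$ be a point of $I$ over a field. Choose coordinates with $\ell=\{x_2=x_3=0\}$, and write
\[
F\equiv q^2+x_2A_2+x_3A_3 \pmod{(x_2,x_3)^2},
\]
where $A_2,A_3$ are forms in $x_0,x_1$. The point lies in $I^\circ$ if and only if the ideal $(A_2,A_3,q)$ contains every binary form of degree $2n$. This is the case if, up to nonzero constant factors,
\begin{equation}\label{example}
A_2=x_0^{2n-1},\qquad A_3=x_1^{2n-1},\qquad q\in\{x_0^{n-1}x_1,\ x_0x_1^{n-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
The lines near $\ell$ are given by $x_2=l_2$, $x_3=l_3$, with $l_2,l_3$ linear in $x_0,x_1$. The tangent space to $I$ therefore consists of the $(\dot F,l_2,l_3,\dot q)$ with
\[
\dot F|_\ell+l_2A_2+l_3A_3-2q\dot q=0 .
\]
It surjects onto the space of all $\dot F$ exactly under the stated condition. In the case (\ref{example}), since $n\le3$, every monomial of degree $2n$ is divisible by one of $A_2,A_3,q$.
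\end{proof}

\begin{lemma}\label{open}
Let $K$ be $\R$ or $\Q_p$. The set $\pi(I^\circ(K))$ is open in $V(K)$, and it is dense in the set of forms soluble over $K$.
\end{lemma}

\begin{proof}
Openness follows from the implicit function theorem. The variety $I_K$ is smooth and irreducible, and $I^\circ_K$ is nonempty by Lemma~\ref{criterion}. So $I^\circ(K)$ is dense in $I(K)$.
\end{proof}

We shall need the following form of Ekedahl's sieve \cite{Ek}; see also \cite{PS}.

\begin{thm}[Ekedahl]\label{ekedahl}
Let $Z$ be a closed subscheme of $V$ such that $Z_\Q$ has codimension at least $2$ in $V_\Q$. Consider the $F\in V(\Z)$ whose reduction lies in $Z(\F_p)$ for some prime $p>P$. Their upper density, with respect to height, tends to $0$ as $P\to\infty$.
\end{thm}

We write $(x,y)_v\in\{\pm1\}$ for the Hilbert symbol over $\Q_v$, and use the following facts from \cite[Chapter III]{Se}. The symbol is symmetric and bimultiplicative, and $\prod_v(x,y)_v=1$ for $x,y\in\Q^\times$. We have $(x,y)_v=1$ if $x$ is a nonzero value of $s^2-yt^2$. If $p$ is odd and $u\in\Z_p^\times$, then $(x,u)_p=\bigl(\frac up\bigr)^{v_p(x)}$. If $p\equiv1\pmod4$, then $(x,x)_p=1$, and $(x,y)_p=-1$ exactly when $x$ and $y$ generate the group $\Q_p^\times/\Q_p^{\times2}$ of order $4$.

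Our last preliminary is combinatorial. Its first step is the usual Fourier argument of linearity testing; compare \cite{BCHKS}.

\begin{lemma}\label{parallelogram}
Let $E$ be an $\F_2$-vector space of dimension $2r\ge8$, with a nondegenerate alternating pairing $\omega:E\times E\to\{\pm1\}$. Suppose that $T\subset E$ contains no set $\{x,x+a,x+b,x+a+b\}$ with $\omega(a,b)=-1$. Then $|T|\le(\frac12+2^{-r-1})|E|$.
\end{lemma}

\begin{proof}
Let $\tau=|T|/|E|$; we may assume $\tau>\frac12$. Choose $\kappa:E\to\{\pm1\}$ with $\kappa(x+y)=\kappa(x)\kappa(y)\omega(x,y)$. For every character $\chi$ of $E$, the mean of $\kappa\chi$ is $\pm2^{-r}$, as one sees by squaring it. Moreover, the product of the values of $\kappa\chi$ at $x,x+a,x+b,x+a+b$ is $\omega(a,b)$. By hypothesis this product is $1$ when the four points lie in $T$.

Let $f$ be the indicator function of $T$, let $g=\kappa f$, and normalize Fourier coefficients as means. Averaging over $x,a,b$ gives
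\[
\sum_\chi\hat g(\chi)^4=\sum_\chi\hat f(\chi)^4\ge\tau^4,
\qquad\text{while}\qquad \sum_\chi\hat g(\chi)^2=\tau .
\]
Thus $|\hat g(\chi)|\ge\tau^{3/2}$ for some $\chi$. For one of the two level sets $S$ of $\kappa\chi$, the set $T_0=T\cap S$ then has density at least $(\tau+\tau^{3/2})/2>0.426$. The density of $S$ is at most $\frac12+2^{-r-1}<0.532$, so that of $S\setminus T_0$ is less than $0.106$.

Let $a\ne0$. The conditions $x\in S$ and $x+a\in S$ say that $x\in S$ and $\omega(x,a)=\kappa\chi(a)$. They therefore define a set of density at least $\frac14-2^{-r-1}>2\cdot0.106$. Hence $T_0+T_0=E$.

Suppose that $y\in T\setminus S$. Pick $x\in T_0$ and write $x+y=x_1+x_2$ with $x_1,x_2\in T_0$. The points $x,x_1,x_2,y$ of $T$ have sum zero, and the product of the values of $\kappa\chi$ on them is $-1$. This is a contradiction, so $T\subset S$.
\end{proof}

\section{Lines over $\Q_p$ for large $p$}\label{large}

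Local solubility in a family is governed by the fibres in codimension one; compare \cite{BBL}. In this section we prove the following.

\begin{prop}\label{largep}
\begin{enumerate}[{\rm (a)}]
\item There is a proper closed subset $C\subset V_\Q$ outside which $I_F$ is smooth and geometrically irreducible.
\item There are a constant $P$ and a closed subscheme $Z\subset V$, with $Z_\Q$ of codimension at least $2$, that have the following property. If $p>P$ and the reduction of $F\in V(\Z_p)$ is not in $Z(\F_p)$, then $F\not\equiv0\pmod p$, and $F$ has a $d$-line over $\Q_p$ for every $d\in\Z_p^\times$.
\end{enumerate}
\end{prop}

Let $\cG$ be the set of points of $V_{\Z[1/2]}$ over which the fibre of $I^\circ$ is geometrically irreducible, and in particular nonempty. It is constructible by \cite[Th\'eor\`eme 9.7.7]{EGA}.

\begin{lemma}\label{coset}
Work over $\overline\Q$. Let $\ell_0$ be a line, let $W\subset V$ be the space of forms lying in the square of the ideal of $\ell_0$, and let $F_0\notin W$. Then $\cG$ contains a dense open subset of $V'=F_0+W$.
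\end{lemma}

\begin{proof}
Put $m=\dim W$ and $\rho=4-n\ge1$. The scheme $I'=I^\circ\times_VV'$ is smooth over $V'$ of relative dimension $\rho$. By constructibility, it suffices to show that its generic fibre is geometrically irreducible. Let $I''\subset I'$ be the open set on which $\ell$ is disjoint from $\ell_0$.

First, $I''$ is nonempty. Indeed, take $\ell_0=\{x_0=x_1=0\}$ and $\ell=\{x_2=x_3=0\}$. Every monomial of degree at most one in $x_2,x_3$ lies in $W$, so some $F\in V'$ has the shape (\ref{example}) along $\ell$.

Next we show that $\dim(I'\setminus I'')<m+\rho$. The triples with $\ell=\ell_0$ contribute dimension at most $m$. The lines $\ell$ meeting $\ell_0$ in a single point $x$ form an irreducible threefold. For such a line, $W$ restricts onto the $(2n-1)$-dimensional space of forms on $\ell$ that vanish doubly at $x$, and $q^2-F_0|_\ell$ must belong to this space. If $F_0(x)\ne0$, this imposes two conditions on $q$. If $F_0(x)=0$, it requires that $q(x)=0$ and that $F_0|_\ell$ vanish doubly at $x$. The latter is a nontrivial condition on $\ell$, because $F_0\notin W$. In either case the pairs $(\ell,q)$ form a set of dimension at most $n+2$, and the triples form a set of dimension at most
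\[
(n+2)+m-(2n-1)=m+\rho-1 .
\]
So the generic fibre $\Phi$ of $I''$ is dense in that of $I'$.

Now consider $J=I''\times_{V'}I''$, which has pure dimension $m+2\rho$. Let $\ell\ne\ell'$ be lines disjoint from $\ell_0$. The linear forms vanishing on $\ell_0$ restrict onto all linear forms on $\ell$, and likewise on $\ell'$. Hence $W$ restricts onto all forms of degree $2n$ on $\ell$. Also, $W$ contains every product of $2n-1$ linear forms vanishing on $\ell_0$ with one linear form vanishing on $\ell$. On $\ell'$, these products span all forms of degree $2n$ that vanish on $\ell\cap\ell'$. Thus restriction from $W$ to $\ell\cup\ell'$ has rank $4n+2$ if the two lines are skew, and rank $4n+1$ if they meet.

It follows that the part of $J$ on which $\ell,\ell'$ are skew is open in an affine bundle over an irreducible variety of quadruples $(\ell,q,\ell',q')$. If the lines are distinct and meet at $x$, then $q(x)^2=q'(x)^2$. This part of $J$ therefore has dimension at most
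\[
7+(2n+1)+m-(4n+1)=m+2\rho-1 .
\]
The part on which $\ell=\ell'$ has dimension $m+\rho$. So the skew part is dense, and $J$ is irreducible. Its generic fibre $\Phi\times\Phi$ is then irreducible.

Since $\Phi$ is smooth and irreducible, it maps onto $\operatorname{Spec}K'$, where $K'$ is the algebraic closure of $K=\overline\Q(V')$ in its function field. Then $\Phi\times\Phi$ maps onto $\operatorname{Spec}(K'\otimes_KK')$, which must be connected. Hence $K'=K$, and $\Phi$ is geometrically irreducible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{largep}]
Let $C=\pi(I_\Q\setminus I^\circ_\Q)$. It is closed because $\pi$ is proper, and $C\ne V_\Q$ by generic smoothness. Over the complement of $C$ the map $\pi$ is smooth and proper, so the number of geometric components of the fibre is constant. Lemma~\ref{coset} shows that $\cG$ is dense in $V_\Q$, so this number is $1$. This proves (a).

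Now work over $\overline\Q$, and let $C_1$ be a component of $C$ of codimension one. The forms that are singular along some line have codimension at least $(6n+1)-4\ge2$. So a general $F_0\in C_1$ is singular along no line, and lies on no other component of $C$. Choose $(F_0,\ell_0,q_0)\in I\setminus I^\circ$, and let $W$ be as in Lemma~\ref{coset}. The criterion of Lemma~\ref{criterion} depends only on $F_0$ modulo $W$. Hence $F_0+W\subset C$, and so $F_0+W\subset C_1$. By Lemma~\ref{coset}, $F_0$ lies in the closure of $\cG\cap C_1$. Thus $\cG\cap C_1$ is dense in $C_1$, and, being constructible, it contains the generic point of $C_1$.

Let $Z$ be the union of the zero section with the closure in $V$ of the complement of $\cG$ in $V_{\Z[1/2]}$. This complement is constructible, so by the above $Z_\Q$ has codimension at least $2$. By the Lang--Weil estimate \cite{LW}, in its form for families \cite[Theorem 7.7.1]{Po}, there is a $P\ge2$ such that, for $p>P$, every geometrically irreducible fibre of $I^\circ$ over an $\F_p$-point has an $\F_p$-point. Let $F$ and $d$ be as in (b). The fibres of $I^\circ$ over the reductions of $F$ and $d^{-1}F$ are isomorphic over $\overline\F_p$, so the second has an $\F_p$-point. By Hensel's lemma this lifts to a $\Z_p$-point of $I^\circ$ above $d^{-1}F$, which gives a $d$-line of $F$.
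\end{proof}

\section{A reciprocity law for four lines}\label{recip}

For skew lines $\ell,\ell'$ with chosen bases $(u,v)$ and $(u',v')$, put
\[
R(\ell,\ell')=\det(u,v,u',v')=R(\ell',\ell).
\]
Let $\ell_1,\dots,\ell_4$ be pairwise skew lines over $\Q_v$, and let $(d_1,d_2,d_3,d_4)=(d,da,db,dab)$ with $d,a,b\in\Q_v^\times/\Q_v^{\times2}$. Define
\begin{equation}\label{beta}
\beta_v=\prod_{1\le i<j\le4}\bigl(R(\ell_i,\ell_j),\,d_id_j\bigr)_v .
\end{equation}
A change of basis of $\ell_i$ with determinant $\lambda$ multiplies this by $\prod_{j\ne i}(\lambda,d_id_j)_v=(\lambda,d_1d_2d_3d_4)_v=1$. So $\beta_v$ does not depend on the bases. Clearly $\beta_v=1$ if $a$ and $b$ are squares in $\Q_v$. If the lines and $d,a,b$ are defined over $\Q$, then Hilbert reciprocity gives
\begin{equation}\label{product}
\prod_v\beta_v=1 .
\end{equation}
We now compute $\beta_p$ when each $\ell_i$ is a $d_i$-line of the same form $F$.

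Call an odd prime $p$ \emph{exceptional} for $F\in V(\Z_p)$ if at least one of the following holds:
\begin{enumerate}[(E1)]
\item for some primitive $u\in\Z_p^4$, the value $F(u)$ is divisible by $p^2$ and all first partial derivatives of $F$ at $u$ are divisible by $p$;
\item for some direct summand $L\subset\Z_p^4$ of rank two, all coefficients of $F|_L$ are divisible by $p^2$.
\end{enumerate}

\begin{lemma}\label{parity}
Suppose that the odd prime $p$ is not exceptional for $F\in V(\Z_p)$. If $d,a,b\in\Z_p^\times$ and each $\ell_i$ is a $d_i$-line of $F$, then $\beta_p=1$.
\end{lemma}

\begin{proof}
Let $\ell$ be a $d$-line and $\ell'$ a $d'$-line skew to it, with $d,d'\in\Z_p^\times$. Compute $R=R(\ell,\ell')$ using $\Z_p$-bases of $L=\ell\cap\Z_p^4$ and $L'=\ell'\cap\Z_p^4$. It suffices to show that $v_p(R)$ is even when $dd'$ is a non-residue. In that case
\begin{equation}\label{even}
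v_p(d't^2-ds^2)=2\min\{v_p(s),v_p(t)\}\qquad(s,t\in\Q_p).
\end{equation}
Write $F|_L=dq^2$ and $F|_{L'}=d'q'^2$. The forms $q,q'$ are integral by Gauss's lemma.

If the reductions of $L$ and $L'$ are complementary, then $v_p(R)=0$. If they coincide, then $dq^2\equiv d'q'^2\pmod p$ in congruent bases. Comparing leading coefficients gives $q\equiv0\pmod p$. Then (E2) holds, contrary to assumption.

In the remaining case we may choose bases $(u,v)$ and $(u',v')$ with $u\equiv u'\pmod p$, and extend $u,v,v'$ to a basis $u,v,v',z$ of $\Z_p^4$. Write
\[
u'=\lambda_1u+\lambda_2v+\lambda_3v'+\tau z ,
\]
so that $\lambda_1\equiv1$ and $\lambda_2\equiv\lambda_3\equiv\tau\equiv0\pmod p$. After replacing $u$ by $\lambda_1u+\lambda_2v$ and $u'$ by $u'-\lambda_3v'$, we have $u'=u+\tau z$ and $v_p(R)=v_p(\tau)$.

Since $F(u)\equiv F(u')\pmod p$, equation (\ref{even}) shows that $p$ divides $q(u)$ and $q'(u')$. So $p^2\mid F(u)$. Also, the derivatives of $F$ at $u$ along $L$, and at $u'$ along $L'$, vanish modulo $p$. Thus the derivatives at $u$ in the directions $u,v,v'$ are divisible by $p$. As (E1) fails, the derivative in the direction $z$ is a unit. Therefore
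\[
v_p(\tau)=v_p\bigl(F(u')-F(u)\bigr)=v_p\bigl(d'q'(u')^2-dq(u)^2\bigr),
\]
which is even by (\ref{even}).
\end{proof}

The next proposition supplies the primes at which $\beta_p$ can be forced to equal $-1$.

\begin{prop}\label{model}
Let $p\equiv1\pmod4$ be prime, and let $\sigma\in\{0,1\}$. There is a nonempty open set $U_p^\sigma\subset V(\Z_p)$ such that every $F\in U_p^\sigma$ has the following properties:
\begin{enumerate}[{\rm (a)}]
\item $F$ has a $d$-line over $\Q_p$ for every $d\in\Q_p^\times$;
\item if $d,a,b\in\Q_p^\times$, and $\ell_1,\dots,\ell_4$ are pairwise skew with $\ell_i$ a $d_i$-line of $F$, then $\beta_p=(a,b)_p^{\sigma}$;
\item the reduction of $F$ modulo $p$ is nonzero and divisible by $x_0$, and the coefficient of $x_1^2x_2^{2n-2}$ in $F$ has valuation $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Indices of coordinates are read modulo $4$. Let $\nu\in\Z_p^\times$ be a non-residue. Put $c=1$ if $\sigma=1$, and $c=\nu$ if $\sigma=0$. Define
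\[
F_0=\sum_{i=0}^3\delta_i\,m_i^2+\sum_{i=0}^3\alpha_i\,x_i^{2n-1}x_{i+2},
\]
where the monomials $m_i$, the coefficients $\delta_i,\alpha_i$, and weights $w_i$ are given by the following table.
\[
\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
\rule{0pt}{2.6ex}m_i&x_0^{n-1}x_1&x_1x_2^{n-1}&x_2^{n-1}x_3&x_3x_0^{n-1}\\
\delta_i&1&p&\nu p^2&\nu p\\
\alpha_i&c&p&p&p^n\\
w_i&0&1&2&2n-1
\end{array}
\]
The $\delta_i$ represent the four square classes of $\Q_p^\times$.

Put $e=4n-4$ and $K=\Q_p(\varpi)$, where $\varpi^e=p$. For $x\in K^4$ let $x^\flat=(\varpi^{w_i}x_i)_i$, and for a form $F$ define $F^\flat$ by $F^\flat(x^\flat)=\varpi^2F(x)$. Giving $x_i$ weight $w_i$, this multiplies the coefficient of a monomial of weight $w$ by $\varpi^{2-w}$. The monomials $m_i^2$ have weights $2$, $2+e$, $2+2e$, $2+e$, and the monomials $x_i^{2n-1}x_{i+2}$ have weights $2$, $2+e$, $2+e$, $2+ne$. So $F_0^\flat$ is obtained from $F_0$ by deleting all the powers of $p$, and its eight nonzero coefficients are units.

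Let $\mathbf e_0,\dots,\mathbf e_3$ be the standard basis. The line $\langle\mathbf e_i,\mathbf e_{i+1}\rangle$ with the form $m_i$ gives a point of $I$ above $\delta_i^{-1}F_0$. It has the shape (\ref{example}), so it lies in $I^\circ$. By Lemma~\ref{open}, every $F$ close to $F_0$ satisfies (a). We take $U_p^\sigma$ to be a neighbourhood of $F_0$ so small that (a) and (c) hold, and that $F^\flat$ is integral with $F^\flat\equiv F_0^\flat\pmod\varpi$. It remains to prove (b).

\smallskip
\emph{Step 1: normalized bases.} Call $u\in\Q_p^4$ \emph{$i$-normalized} if the vector $\hat u=\varpi^{-w_i}u^\flat$ is integral and congruent to $\mathbf e_i$ modulo $\varpi$. The $w_i$ are distinct modulo $e$, so the nonzero coordinates of $u^\flat$ have distinct valuations for every $u\in\Q_p^4$. Hence every nonzero vector has a $\Q_p$-multiple that is $i$-normalized for some $i$. If a line contains an $i$-normalized vector $u$, it also contains a nonzero vector with $i$th coordinate zero. It therefore has a basis $(u,v)$ in which $v$ is $j$-normalized for some $j\ne i$.

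If four vectors are normalized with four distinct indices, their determinant equals that of the corresponding vectors $\hat u$. It thus lies in $\pm1+p\Z_p$, and is a square in $\Q_p$.

\smallskip
\emph{Step 2: the position of a $d$-line.} We claim that a $\delta_i$-line has a basis $(u,v)$ with $u$ $i$-normalized and $v$ $(i+1)$-normalized.

Let $\ell$ be a $d$-line, with a basis $(u,v)$ normalized with indices $i\ne j$, and write $F(su+tv)=d\,q(s,t)^2$. Then
\begin{equation}\label{restrict}
\varpi^2d\;q(\varpi^{-w_i}s,\varpi^{-w_j}t)^2=F^\flat(s\hat u+t\hat v)\equiv F_0^\flat(s\mathbf e_i+t\mathbf e_j)\pmod\varpi .
\end{equation}
The right side is nonzero modulo $\varpi$. By Gauss's lemma, its reduction is a constant times a square. If $j=i+2$, it has $s$ as a simple factor, which is impossible. So, after interchanging $u$ and $v$ if necessary, $j=i+1$.

The right side of (\ref{restrict}) is now a unit multiple of $m_i^2$, with $s,t$ in place of $x_i,x_{i+1}$. Hence the coefficient of $m_i$ in $q(\varpi^{-w_i}s,\varpi^{-w_j}t)$ has strictly smaller valuation than the other coefficients. Let $\lambda\in\Q_p$ be the coefficient of $m_i$ in $q$. Comparing the coefficients of $m_i^2$ in (\ref{restrict}) gives $d\lambda^2/\delta_i\equiv1\pmod\varpi$. So $d$ lies in the square class of $\delta_i$. The $\delta_i$ lie in distinct classes, and the claim follows. From now on we compute $R$ with such bases.

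\smallskip
\emph{Step 3: the symbol of two lines.} Let $\ell$ be a $\delta_j$-line and $\ell'$ a $\delta_i$-line skew to it, and put $R=R(\ell,\ell')$. If $j=i$, then $\delta_j\delta_i$ is a square. If $j=i+2$, then $R$ is a square by Steps 1 and 2. In both cases $(R,\delta_j\delta_i)_p=1$. We claim that for $j=i-1$ we have
\begin{equation}\label{gamma}
(R,\delta_{i-1}\delta_i)_p=\gamma_i,\qquad\text{where }\ \gamma_i=(\alpha_i\delta_i,\,\delta_{i-1}\delta_i)_p .
\end{equation}

The bases $(u,v)$ and $(u',v')$ have indices $(i-1,i)$ and $(i,i+1)$. Let $z=\mathbf e_{i+2}$, and write
\[
u'=\lambda_1u+\lambda_2v+\lambda_3v'+\tau z
\]
with coefficients in $\Q_p$. Then $R=\tau\det(u,v,z,v')$, so $R$ and $\tau$ lie in the same square class. Put
\[
x=\lambda_1u+\lambda_2v\in\ell,\qquad x'=u'-\lambda_3v'=x+\tau z\in\ell' .
\]
The vectors $\hat u,\hat v,\hat v',\hat z$ form a basis of $\mathcal O_K^4$, and $\hat u'\equiv\hat v\pmod\varpi$. So the coordinates of $\hat u'$ in this basis are congruent to $0,1,0,0$. It follows that $y=\varpi^{-w_i}x^\flat$ and $y'=\varpi^{-w_i}x'^\flat$ satisfy
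\[
y\equiv\mathbf e_i\pmod\varpi,\qquad y'=y+\hat\tau\,\mathbf e_{i+2},\qquad \hat\tau=\varpi^{w_{i+2}-w_i}\tau\in\varpi\mathcal O_K .
\]
The derivative of $F_0^\flat$ at $\mathbf e_i$ in the direction $\mathbf e_{i+2}$ is the unit $\hat\alpha=\alpha_i\varpi^{2-(2n-1)w_i-w_{i+2}}$. Taylor's formula gives
\[
\varpi^{2-2nw_i}\bigl(F(x')-F(x)\bigr)=F^\flat(y')-F^\flat(y)\in\hat\tau\hat\alpha\,(1+\varpi\mathcal O_K).
\]
The powers of $\varpi$ cancel, and so $F(x')-F(x)\in\tau\alpha_i(1+p\Z_p)$. On the other hand, $F(x)=\delta_{i-1}s^2$ and $F(x')=\delta_it^2$ for some $s,t\in\Q_p$. Up to a square, $\alpha_i\delta_iR$ is therefore equal to the nonzero number
\[
\delta_i\bigl(F(x')-F(x)\bigr)=(\delta_it)^2-\delta_{i-1}\delta_i\,s^2 .
\]
Hence $(\alpha_i\delta_iR,\delta_{i-1}\delta_i)_p=1$, which is (\ref{gamma}). From the table,
\[
\gamma_0=(c,\nu p)_p=\Bigl(\frac cp\Bigr),\quad \gamma_1=(p^2,p)_p=1,\quad \gamma_2=(\nu p,\nu p)_p=1,\quad \gamma_3=(\nu p^{n+1},p)_p=-1 .
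\]

\smallskip
\emph{Step 4: conclusion.} By Step 3, each factor of (\ref{beta}) depends only on the unordered pair of square classes of $d_i$ and $d_j$. If $(a,b)_p=1$, the classes of $d_1,\dots,d_4$ are equal in pairs. Then two of the factors are $1$ and the other four are equal to one another, so $\beta_p=1$. If $(a,b)_p=-1$, all four classes occur, and
\[
\beta_p=\gamma_0\gamma_1\gamma_2\gamma_3=-\Bigl(\frac cp\Bigr)=(-1)^\sigma .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{half}}\label{proof}

In Subsection~\ref{constructF} we choose a congruence class $\Lambda$ and single out its admissible members. In Subsection~\ref{constructG} we attach $4^k$ forms $G_d$, of nearly equal heights, to each $F\in\Lambda$. For admissible $F$, we show in Subsections~\ref{noline} and~\ref{local} that little more than half of the $G_d$ can be soluble over $\Q$, although all are locally soluble. The count is made in Subsection~\ref{count}. Throughout, $\eta\in(0,\frac12)$ is a small constant, to be chosen at the end in terms of $\epsilon$.

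\subsection{Choice of the twisting primes and of the forms $F$}\label{constructF}

We first record two facts about exceptional primes.

Whether $p$ is exceptional depends only on $F$ modulo $p^2$. Condition (E1) depends only on the image of $u$ in $\P^3(\F_p)$. For each of these $O(p^3)$ points it has probability $p^{-5}$, as one sees by taking $u=(1,0,0,0)$. In (E2) there are $O(p^8)$ choices for $L$ modulo $p^2$, each with probability $p^{-2(2n+1)}\le p^{-10}$. Also, $|Z(\F_p)|=O(p^{N-2})$ for the scheme $Z$ of Proposition~\ref{largep}. So there is an absolute constant $c_1$ such that, for every odd $p$,
\begin{equation}\label{prob}
\frac{\#\{F\in V(\Z/p^2\Z):\ p\text{ is exceptional for }F,\text{ or }F\bmod p\in Z(\F_p)\}}{p^{2N}}\le\frac{c_1}{p^2}.
\end{equation}

The forms that have a singular point or vanish on a line make up a closed subset of $V$. It does not contain $V_\Q$, since a general surface of degree $2n$ is smooth and contains no line. Fix a nonzero polynomial $\Theta$ on $V$, with integer coefficients, that vanishes on this subset and on the set $C$ of Proposition~\ref{largep}. Every prime that is exceptional for $F\in V(\Z)$ divides $\Theta(F)$. Put $B=2\deg\Theta$.

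Choose $r\ge4$ with $2^{-r-1}<\eta$, and let $k=B+r$. Choose $P_0\ge\max\{2,P,M_0\}$ with $\sum_{p>P_0}c_1/p^2<\eta$, where $P$ is as in Proposition~\ref{largep}.

For each $p\le P_0$, Lemma~\ref{open} provides a nonempty open set $U_p\subset F^*+M_0V(\Z_p)$ of forms that are nonzero modulo $p$ and soluble over $\Q_p$. Next fix a prime $p_0>P_0$. The form
\[
(x_0^n-p_0x_1^n)^2+p_0(x_2^n-p_0x_3^n)^2
\]
is soluble over $\Q_{p_0}$, and has no zero in $\P^3(\Q_{p_0})$. Having no zero is an open condition, by compactness. So Lemma~\ref{open} provides a nonempty open set $U_{p_0}\subset V(\Z_{p_0})$ of soluble forms that are nonzero modulo $p_0$ and have no zero in $\P^3(\Q_{p_0})$. Put
\[
M_1=8M_0\,p_0\prod_{p\le P_0}p .
\]

We now choose $4k$ distinct primes $p_i,p_i'$ $(1\le i\le2k)$, all congruent to $1$ modulo $M_1$, which we call the \emph{twisting primes}. We require that, for $1\le i,j\le k$,
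\begin{equation}\label{legendre}
\Bigl(\frac{p'_{k+j}}{p_i}\Bigr)=1,\qquad
\Bigl(\frac{p_{k+j}}{p_i}\Bigr)=\begin{cases}-1&\text{if }i=j,\\ \phantom{-}1&\text{if }i\ne j.\end{cases}
\end{equation}
Let $D$ be the set of the $4^k$ products formed by taking one prime from each pair $\{p_i,p_i'\}$. We also require that
\begin{equation}\label{close}
(d/d')^{2n}\le1+\eta\qquad\text{for all }d,d'\in D .
\end{equation}
To arrange this, choose the pairs in the order $i=1,\dots,2k$. At each stage (\ref{legendre}) is a congruence condition. By the prime number theorem for arithmetic progressions, we can satisfy it with $p_i/p_i'$ as close to $1$ as we wish.

With the notation of Proposition~\ref{model}, put $U_p=U_p^1$ for $p\in\{p_1,\dots,p_k\}$, and $U_p=U_p^0$ for the other $3k$ twisting primes. By the Chinese remainder theorem, there is a congruence class $\Lambda\subset V(\Z)$ contained in all the sets $U_p$. We may take its modulus $M$ to be divisible by exactly the prime factors of $M_1$ and the twisting primes.

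We call $F\in\Lambda$ \emph{admissible} if
\begin{enumerate}[(1)]
\item $F$ is soluble over $\R$, and $\Theta(F)\ne0$;
\item the reduction of $F$ is not in $Z(\F_p)$ for any $p\nmid M$; and
\item at most $B$ primes $p\nmid M$ are exceptional for $F$.
\end{enumerate}

\subsection{The forms $G_d$ attached to $F$}\label{constructG}

For $F\in\Lambda$ and $d\in D$, define
\[
G_d=G_d(F)=\frac1d\,F(dx_0,x_1,x_2,x_3).
\]
Over any field containing $\Q$, the form $G_d$ is soluble if and only if $F$ has a $d$-line.

By Proposition~\ref{model}(c), $G_d$ has integer coefficients. Its coefficient of $x_1^2x_2^{2n-2}$ is divisible by a twisting prime $p$ exactly when $p\nmid d$. So $G_d$ determines $d$, and the map $(F,d)\mapsto G_d(F)$ is injective on $\Lambda\times D$. Since $d\equiv1\pmod{M_0}$, we have $G_d\equiv F\equiv F^*\pmod{M_0}$.

The map $F\mapsto G_d(F)$ is a linear automorphism of $V(\Q)$. Hence $G_d(\Lambda)$ is a coset of a subgroup of finite index in $V(\Z)$, and
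\[
\cF=\bigcup_{d\in D}G_d(\Lambda)
\]
is a finite union of congruence classes. This will be the family of Theorem~\ref{half}.

Suppose that $F$ is admissible. Then $F$ is primitive, by the choice of the $U_p$ and by Proposition~\ref{largep}(b). So $G_d$ is nonzero modulo every $p\nmid d$, and we have just seen that it is nonzero modulo every $p\mid d$. Since $\Theta(F)\ne0$, the threefold $X_F$ is smooth, and $I_F$ is smooth and geometrically irreducible. These two properties are unchanged by scaling $F$ and by linear substitutions. Thus every $G_d$ satisfies condition (iii) of Theorem~\ref{main}.

\subsection{Nearly half of the $G_d$ have no rational line}\label{noline}

Let $E\subset\Q^\times/\Q^{\times2}$ be the $\F_2$-vector space with basis $t_i=p_ip_i'$ $(1\le i\le2k)$. The set $D$ maps bijectively onto a coset of $E$. Define
\[
\omega(a,b)=\prod_{i=1}^k(a,b)_{p_i}\qquad(a,b\in E).
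\]
This pairing is alternating, because $p_i\equiv1\pmod4$. For $i,j\le k$ we have $\omega(t_{k+i},t_{k+j})=1$, and by (\ref{legendre}) we have $\omega(t_i,t_{k+j})=-1$ exactly when $i=j$. Hence $\omega$ is nondegenerate.

Let $F$ be admissible. Let $E_0\subset E$ consist of the classes that are squares in $\Q_p$ for every prime $p\nmid M$ exceptional for $F$. The $t_i$ are units at these primes, so each prime imposes at most one linear condition. Thus $E_0$ has codimension at most $B$.

\begin{lemma}\label{four}
Let $d\in D$, and let $a,b\in E_0$ satisfy $\omega(a,b)=-1$. Put $(d_1,d_2,d_3,d_4)=(d,da,db,dab)$. Then for at least one $i$, the form $F$ has no $d_i$-line over $\Q$.
\end{lemma}

\begin{proof}
Suppose that $\ell_i$ is a rational $d_i$-line for each $i$. The classes $a$, $b$ and $ab$ are nontrivial, so $d_id_j$ is not a square for $i\ne j$. If $\ell_i$ and $\ell_j$ shared a nonzero rational vector $x$, then $F(x)=d_is^2=d_jt^2$ with $s,t\in\Q$, and so $F(x)=0$. This is impossible, since $F\in U_{p_0}$. The four lines are therefore pairwise skew, and the signs $\beta_v$ are defined.

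The classes $a$ and $b$ are squares in $\R$ and in $\Q_p$ for $p\mid M_1$, because the twisting primes are congruent to $1$ modulo $M_1$. They are also squares at the exceptional primes $p\nmid M$. So $\beta_v=1$ at all these places. At the other primes $p\nmid M$, Lemma~\ref{parity} gives $\beta_p=1$. Only the twisting primes remain, and Proposition~\ref{model}(b) gives
\[
\prod_v\beta_v=\prod_{i=1}^k(a,b)_{p_i}=\omega(a,b)=-1 .
\]
This contradicts (\ref{product}).
\end{proof}

The radical of $\omega$ on $E_0$ lies in $E_0^\perp$, so it has dimension at most $B$. Let $E_1$ be a complement to the radical in $E_0$. Then $\omega$ is nondegenerate on $E_1$, and $\dim E_1\ge2k-2B=2r$. Split $D$ into cosets of $E_1$. By Lemma~\ref{four}, we may apply Lemma~\ref{parallelogram} in each coset to the set of $d$ for which $G_d$ is soluble over $\Q$. We conclude that at most $(\frac12+\eta)4^k$ of the forms $G_d$ are soluble over $\Q$.

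\subsection{Every $G_d$ has lines everywhere locally}\label{local}

Let $F$ be admissible, and let $d\in D$. The number $d$ is a square in $\R$ and in $\Q_p$ for $p\mid M_1$, and $F$ is soluble over these fields. So $F$ has a $d$-line over each of them. At a twisting prime, $F$ has a $d$-line by Proposition~\ref{model}(a). Any other prime $p$ exceeds $P$ and does not divide $d$, so Proposition~\ref{largep}(b) applies. Hence $G_d$ is locally soluble.

The last three subsections combine to give the following.

\begin{thm}\label{summary}
If $F\in\Lambda$ is admissible, then at least $(\frac12-\eta)4^k$ of the $4^k$ forms $G_d(F)$ satisfy conditions {\rm (i)--(iii)} of Theorem~\ref{main}.
\end{thm}

\subsection{Counting the forms $F$ and $G_d$}\label{count}

Let $\Omega\subset V(\R)$ be the set of forms soluble over $\R$. It is a semialgebraic cone, and it has nonempty interior by Lemma~\ref{open}. A form $F$ lies in $\Omega$ if and only if $G_d(F)$ does. Define a norm on $V(\R)$ by
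\[
h(F)=\max_{d\in D}H\bigl(G_d(F)\bigr).
\]
Each coefficient of $G_d(F)$ is the corresponding coefficient of $F$ times a power $d^j$ with $-1\le j\le2n-1$. So (\ref{close}) gives
\begin{equation}\label{heights}
H\bigl(G_d(F)\bigr)\le h(F)\le(1+\eta)\,H\bigl(G_d(F)\bigr)\qquad(d\in D).
\end{equation}

Let $\Lambda(Y)=\{F\in\Lambda\cap\Omega:h(F)\le Y\}$. Bounded semialgebraic sets are Jordan measurable. Hence $|\Lambda(Y)|\sim c_2Y^N$ for some $c_2>0$, and $\Lambda(Y)$ becomes equidistributed modulo any fixed integer prime to $M$.

We bound the number of inadmissible forms in $\Lambda(Y)$. Fix a large $P_1$, let $Y\to\infty$, and discard the forms of the following four kinds. The implied constants do not depend on $P_1$ or $Y$.
\begin{enumerate}[(a)]
\item Those with $\Theta(F)=0$. There are $O(Y^{N-1})$ of them.
\item Those for which some prime $p\le P_1$, $p\nmid M$, is exceptional or has $F\bmod p\in Z(\F_p)$. Any such $p$ exceeds $P_0$. By (\ref{prob}) and equidistribution, there are at most $(\eta+o(1))c_2Y^N$ of them.
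\item Those with $F\bmod p\in Z(\F_p)$ for some $p>P_1$. By Theorem~\ref{ekedahl} there are at most $(\theta(P_1)+o(1))Y^N$ of them, where $\theta(P_1)\to0$ as $P_1\to\infty$.
\item Those with an exceptional prime in the range $P_1<p\le Y^{1/2}$. For such $p$, each class modulo $p^2$ contains $O((Y/p^2)^N)$ forms with $h(F)\le Y$. By (\ref{prob}), there are $O(Y^N/P_1)$ of them in all.
\end{enumerate}
For a form that remains, every exceptional prime $p\nmid M$ exceeds $Y^{1/2}$ and divides the nonzero integer $\Theta(F)=O(Y^{B/2})$. When $Y$ is large there are at most $B$ such primes, so $F$ is admissible. Letting $P_1\to\infty$, we find that $\Lambda(Y)$ contains at least $(1-\eta-o(1))c_2Y^N$ admissible forms.

Theorem~\ref{summary}, the first inequality in (\ref{heights}), and the injectivity of $(F,d)\mapsto G_d(F)$ now give
\[
\cN_{\rm fail}(\cF;Y)\ge\bigl(\tfrac12-\eta\bigr)\bigl(1-\eta-o(1)\bigr)\,4^kc_2Y^N .
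\]
In particular, $\cN_{\rm loc}(\cF;Y)\gg Y^N$. By the second inequality in (\ref{heights}), every locally soluble member of $\cF$ of height at most $Y$ equals $G_d(F)$ for some $d\in D$ and some $F\in\Lambda((1+\eta)Y)$. Hence
\[
\cN_{\rm loc}(\cF;Y)\le\bigl(1+o(1)\bigr)(1+\eta)^N\,4^kc_2Y^N .
\]
It follows that
\[
\liminf_{Y\to\infty}\frac{\cN_{\rm fail}(\cF;Y)}{\cN_{\rm loc}(\cF;Y)}\ge\frac{(\frac12-\eta)(1-\eta)}{(1+\eta)^N}.
\]
For $\eta$ small enough, the right side is at least $\frac12-\epsilon$. This proves Theorem~\ref{half}, and with it Theorem~\ref{main}. \qed

\end{document}
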